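\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\II}{\mathbb I}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title[Quenched and averaged large deviations for RWRE]{Comparing the quenched and averaged large deviations of random walks in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study random walk in a uniformly elliptic i.i.d.\ random environment on $\Z^d$. We prove that the quenched Lyapunov exponent at killing rate $\lambda$ is at most $C\log(2+1/\lambda)$ times the averaged one. This holds in every dimension and at any strength of disorder, and the logarithm is necessary for $d=1$. For nestling walks we obtain an upper bound on the quenched rate function in terms of the averaged one, which shows that the two vanish to the same order at the origin. We also extend the variational formula of Comets, Gantert and Zeitouni to $\Z^d$, and we show that on a strip the averaged rate function need not be convex.
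\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relation between the two large deviation principles of a random walk in a random environment (RWRE) on $\Z^d$. Let $\mathcal E=\{\pm e_1,\dots,\pm e_d\}$. An \emph{environment} is a family $\w=\{\w_x\}_{x\in\Z^d}$ of probability vectors on $\mathcal E$. The \emph{quenched} law $P_\w^x$ is the law of the Markov chain $X_n$ that starts at $x$ and jumps from $y$ to $y+e$ with probability $\w_y(e)$. We omit the superscript when $x=0$. If $\w$ has distribution $\eta$, the \emph{averaged} law is $\PP(\cdot)=E_\eta[P_\w(\cdot)]$. Expectations under these laws are written $E_\w^x$ and $\EE$.

For uniformly elliptic i.i.d.\ environments, Varadhan \cite{V} proved that $X_n/n$ satisfies a quenched and an averaged large deviation principle. We call the rate functions $I$ and $\II$. Both are convex and are finite exactly on the $\ell^1$ unit ball $\mathcal D$. They satisfy $\II\le I$, they agree at the origin, and they have the same zero set. The quenched principle was first obtained by Zerner \cite{Z} for \emph{nestling} walks, those for which the convex hull of the support of the local drift $\sum_e\w_0(e)e$ contains the origin. For such walks $I(0)=0$. Every walk of zero velocity is nestling.

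An averaged deviation may be helped by an unusual environment, and one would like to know how large this help can be. On $\Z$, Comets, Gantert and Zeitouni \cite{CGZ} expressed $\II$ through quenched rate functions and relative entropy, and Peterson \cite{P} did the same on strips. For $d\ge2$ the two principles are proved by unrelated methods, which makes the rate functions hard to compare; see the introduction of \cite{P} and \cite[Section 3.8]{RSY}. The known results identify regions where $I=\II$ or $I>\II$, for ballistic walks \cite{Y,YZ,RRSW} or at low disorder \cite{BMRS}. We know of no general quantitative upper bound for $I$ in terms of $\II$.

Our main result is such a bound. The proof generates a path of the conditioned averaged walk by rejection sampling, while exploring one fixed environment. Each proposal uses an auxiliary environment on the sites already explored and the true environment everywhere else. A last exit decomposition shows that the true walk can reach every site of a proposal at logarithmic extra cost, and the number of proposals is controlled by relative entropy. The description of the averaged walk through the conditional law of the environment given its past is the one used in \cite{V}. The use of entropy to pay for a coupling is in the spirit of Marton \cite{M}.

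\subsection{Main results}

The following assumption is in force throughout, except in Theorem \ref{th:strip}.

\begin{asm}
The vectors $\w_x$ are i.i.d.\ with law $\mu$, and there is a $\kappa>0$ such that $\w_x(e)\ge\kappa$ for all $x$ and $e$.
\end{asm}

Let $T_x=\inf\{n\ge0:X_n=x\}$, and for $\lambda\ge0$ put
\[
a_\lambda(x)=-\log E_\w\big[e^{-\lambda T_x}\ind{T_x<\infty}\big].
\]
We use two results of Zerner \cite{Z}. First, there is a continuous, positively homogeneous function $\gamma_\lambda$ on $\R^d$, the \emph{quenched Lyapunov exponent}, such that
\begin{equation}\label{eq:gamma}
\gamma_\lambda(x)=\lim_{k\to\infty}\frac{a_\lambda(kx)}k=\inf_{k\ge1}\frac{E_\eta[a_\lambda(kx)]}k,\qquad x\in\Z^d,
\end{equation}
where the limit holds a.s.\ and in $L^1$. Second, for nestling walks
\begin{equation}\label{eq:zerner}
I(\xi)=\sup_{\lambda\ge0}\{\gamma_\lambda(\xi)-\lambda\}.
\end{equation}
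For $\lambda>0$ the \emph{averaged Lyapunov exponent} is
\[
\bar\gamma_\lambda(x)=\liminf_{k\to\infty}\,-\frac1k\log\EE\big[e^{-\lambda T_{kx}}\big].
\]
Finally, let $\Psi(s)=s\log(2+1/s)$ and $\Psi(0)=0$. This function is continuous and increasing.

\begin{thm}\label{th:main}
There is a constant $C$, depending only on $d$ and $\kappa$, with the following properties.
\begin{enumerate}
\item For all $\lambda>0$ and $x\in\Z^d$,
\[
\bar\gamma_\lambda(x)\le\gamma_\lambda(x)\le C\log(2+1/\lambda)\,\bar\gamma_\lambda(x).
\]
\item If the walk is nestling, then for all $\xi\in\mathcal D$ and $\delta\in(0,1]$,
\[
\II\Big(\frac{\xi}{1+\delta}\Big)\le I\Big(\frac{\xi}{1+\delta}\Big)\le\frac{C}{\delta^2}\,\Psi\big(\II(\xi)\big).
\]
\end{enumerate}
\end{thm}

\begin{rem}
For Sinai's walk the ratio $\gamma_\lambda/\bar\gamma_\lambda$ is of order $\log(1/\lambda)$; see Proposition \ref{pr:sinai}. Thus (1) is optimal as a statement about all dimensions. We do not know whether the logarithm can be removed for $d\ge2$.
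\end{rem}

Letting $\delta\to0$ in (2) recovers the equality of the zero sets for nestling walks. More is true: the way in which one rate function vanishes at the origin determines the way in which the other does.

\begin{cor}\label{co:order}
Let the walk be nestling, and let $u\in\mathcal D$ satisfy $\II(tu)>0$ for all $t\in(0,1]$. Then, as $t\downarrow0$,
\[
\frac{\log I(tu)}{\log t}\qquad\text{and}\qquad\frac{\log\II(tu)}{\log t}
\]
have the same lower limit and the same upper limit. Moreover, there is a set $F\subset(0,1]$ with $\int_F dt/t<\infty$ such that, for all small $t\notin F$,
\[
\II(tu)\le I(tu)\le C\,\II(tu)\,\log^5\big(1/\II(tu)\big).
\]
\end{cor}

Theorem \ref{th:main} comes from an inequality that holds at every finite time. Below, $H(Q|\PP)$ is the relative entropy of $Q$ with respect to the averaged law of the first $n$ steps.

\begin{thm}\label{th:finite}
There is a constant $C$, depending only on $d$ and $\kappa$, such that the following holds. Let $n\ge1$, and let $Q$ be any probability measure on nearest-neighbor paths of length $n$ starting at the origin. Then for all $\lambda\ge0$ and $\delta\in(0,1]$,
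\begin{equation}\label{eq:finite}
\gamma_\lambda\Big(\frac{E_Q[X_n]}n\Big)\le(1+\delta)\lambda+\frac C{\delta^2}\,\Psi\Big(\frac{1+H(Q|\PP)}n\Big).
\end{equation}
\end{thm}

For a nestling walk, take $\delta=1$ and let $Q$ be $\PP$ conditioned on $\{X_n/n\in B\}$, where $B$ is a convex set for which this event has positive probability. Then $E_Q[X_n]/n\in B$, and \eqref{eq:zerner} gives
\begin{equation}\label{eq:convex}
\inf_{\xi\in B}I(\xi/2)\le C\,\Psi\Big(\frac{1-\log\PP(X_n/n\in B)}n\Big).
\end{equation}
So an averaged estimate at a single time bounds the quenched rate function. Here is one application.

\begin{cor}\label{co:clt}
Suppose that under $\PP$ the law of $X_n/\sqrt n$ converges to a centered Gaussian law with positive definite covariance. Then there is a constant $C_\mu$ such that
\[
I(\xi)\le C_\mu|\xi|^2\log(1/|\xi|)\qquad\text{for all small }\xi\neq0.
\]
\end{cor}

\begin{rem}
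Under the same hypothesis, Ram\'irez, Rolla, Sabot and Weng \cite[Theorem 2.6]{RRSW} recently proved that $I(\xi)=o(|\xi|)$. The simple random walk shows that the exponent $2$ cannot be increased.
\end{rem}

We turn next to an exact formula. In $\Z^d$, a change of the environment that costs entropy of order $n$ is naturally made in a tube around the path. Let $\xi$ have rational coordinates and $0<|\xi|<1$. For an even integer $t>0$ with $z=t\xi\in2\Z^d$, and for $w\ge1$, define the cell
\[
B_{z,w}=\{x\in\Z^d:\ 0\le x\cdot z<z\cdot z,\ |x|\le w\}.
\]
The translates $B_{z,w}+kz$, $k\in\Z$, are disjoint, and we call their union a \emph{tube}. Let $\mathcal M(\xi)$ be the set of laws $\alpha$ on environments with all entries at least $\kappa$ such that, for some $t$ and $w$,
\begin{itemize}
\item $\alpha$ is stationary and ergodic under the shift by $z$;
\item the vectors $\w_x$ off the tube are i.i.d.\ with law $\mu$ and are independent of those on the tube.
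\end{itemize}
Let $H_k$ be the relative entropy of $\alpha$ with respect to $\eta$ on the slab $\{0\le x\cdot z<k\,z\cdot z\}$. The quenched rate and the entropy per unit length of $\alpha$ are
\begin{align*}
I_\alpha(\xi)&=\lim_{k\to\infty}-\frac1{kt}\log P_\w(X_{kt}=kz)=\inf_{k\ge1}\,-\frac1{kt}E_\alpha[\log P_\w(X_{kt}=kz)],\\
h(\alpha|\eta)&=\lim_{k\to\infty}\frac{H_k}{k|z|}=\sup_{k\ge1}\frac{H_k}{k|z|}.
\end{align*}
The first line holds $\alpha$-a.s.\ by the subadditive ergodic theorem. The second holds because $H_k$ is superadditive. Neither quantity depends on the choice of $t$ and $w$.

\begin{thm}\label{th:var}
Let $d\ge2$. For every $\xi$ with rational coordinates and $0<|\xi|<1$,
\[
\II(\xi)=\inf_{\alpha\in\mathcal M(\xi)}\big\{I_\alpha(\xi)+|\xi|\,h(\alpha|\eta)\big\}.
\]
\end{thm}

This has the same form as the formulas in \cite{CGZ,P}. Since $\II$ is convex and lower semicontinuous, it determines $\II$ on all of $\mathcal D$.

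Our last result concerns the strip. Peterson \cite{P} proved an averaged large deviation principle for the horizontal speed, with a rate function that is convex on $[-1,0]$ and on $[0,1]$. He suspected that it is convex on $[-1,1]$; see \cite[Section 6]{P}. This fails in general.

\begin{thm}\label{th:strip}
There is an environment on $\Z\times\{1,2\}$ with i.i.d.\ levels, satisfying the uniform ellipticity assumption of \cite{P}, whose averaged rate function satisfies $\II(x)+\II(-x)<2\,\II(0)$ for some $x>0$.
\end{thm}

Section \ref{sec:sampling} contains the sampling construction and the proof of Theorem \ref{th:finite}. In Section \ref{sec:compare} we deduce Theorem \ref{th:main} and the two corollaries, and we treat Sinai's walk. Theorem \ref{th:var} is proved in Section \ref{sec:var} and Theorem \ref{th:strip} in Appendix \ref{sec:strip}. These last two parts are independent of the rest.

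\subsection{Notation}

We write $|x|$ for the $\ell^1$ norm. For a finite path $\sigma$ we write $|\sigma|$ for its number of steps, and $\sigma e$ for $\sigma$ followed by the step $e$. The probability that the walk begins with $\sigma$ is $\PP(\sigma)$, and $\PP(\tau|\sigma)=\PP(\tau)/\PP(\sigma)$ when $\tau$ extends $\sigma$. The same conventions apply to $Q$. Ellipticity gives $\PP(\sigma e|\sigma)\ge\kappa$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and $\kappa$ and may change from line to line.

\section{Sampling averaged paths in a fixed environment}\label{sec:sampling}

Fix $n$, $Q$, $\lambda$ and $\delta$ as in Theorem \ref{th:finite}, and set
\[
\e=\delta/3,\qquad H=1+H(Q|\PP),\qquad m=\lceil n/H\rceil .
\]
We first describe a way of producing a sample of $Q$ from samples of $\PP$. We then draw these samples of $\PP$ by exploring a single environment.

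\subsection{Rejection sampling}

Let $\sigma$ be a path with $|\sigma|<n$ and $Q(\sigma)>0$. For an extension $\tau$ of $\sigma$ of length at most $n$, put
\[
L_\sigma(\tau)=\frac{Q(\tau|\sigma)}{\PP(\tau|\sigma)}.
\]
Extend $\sigma$ one step at a time, and stop at the first path $\tau$ (possibly $\sigma$ itself) for which one of the following holds:
\begin{enumerate}
\item[(a)] $|\tau|=\min\{|\sigma|+m,\,n\}$;
\item[(b)] (a) fails, and $|L_\sigma(\tau e)-1|>\e$ for some $e\in\mathcal E$.
\end{enumerate}
Let $\mathcal T(\sigma)$ be the set of paths at which this rule can stop. Both $\PP(\cdot|\sigma)$ and $Q(\cdot|\sigma)$ are probability measures on $\mathcal T(\sigma)$. Since the rule did not stop one step earlier,
\begin{equation}\label{eq:L}
1-\e\le L_\sigma(\tau)\le1+\e,\qquad\tau\in\mathcal T(\sigma).
\end{equation}

A \emph{round} started from $\sigma$ has two parts. First, draw independent \emph{proposals} $\tau\in\mathcal T(\sigma)$ with law $\PP(\cdot|\sigma)$. Accept each with probability $L_\sigma(\tau)/(1+\e)$, and stop at the first acceptance. Second, if the accepted path $\tau$ has $|\tau|<n$, append to it one step drawn from $Q(\cdot|\tau)$. Call the resulting path $\sigma'$.

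A \emph{run} starts from the path of length zero and repeats rounds, each from the result of the previous one, until the length is $n$. Every round adds at least one step. Let $R$ be the number of rounds in a run and $J$ the number of proposals. Let $N$ be the total number of steps generated: each proposal $\tau$, accepted or not, counts $|\tau|-|\sigma|$, and each appended step counts one.

\begin{lem}\label{le:run}
The path produced by a run has law $Q$, and
\[
E[N]\le(1+\delta)n,\qquad E[R]\le E[J]\le C\delta^{-2}H.
\]
\end{lem}

\begin{proof}
A proposal is accepted with probability $1/(1+\e)$, and the accepted proposal has law $Q(\cdot|\sigma)$. Thus the final path has law $Q$, and $E[J]=(1+\e)E[R]$.

By Wald's identity and \eqref{eq:L}, the expected number of steps in all proposals of a round started from $\sigma$ is
\[
(1+\e)\sum_{\tau\in\mathcal T(\sigma)}\PP(\tau|\sigma)(|\tau|-|\sigma|)\le\frac{1+\e}{1-\e}\sum_{\tau\in\mathcal T(\sigma)}Q(\tau|\sigma)(|\tau|-|\sigma|).
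\]
The last sum is the expected number of steps in the accepted proposal. The accepted proposals and the appended steps together have exactly $n$ steps. Hence $E[N]\le\frac{1+\e}{1-\e}\,n\le(1+\delta)n$.

At most $n/m+1\le2H$ rounds have an accepted proposal of type (a). To count the others, let $\phi(u)=u\log u-u+1$. This function is non-negative, and $\phi(u)\ge\e^2/3$ when $|u-1|\ge\e$. The possible values of $\sigma'$ partition the paths of length $n$ that extend $\sigma$, so
\[
k(\sigma):=\sum_{\sigma'}Q(\sigma'|\sigma)\log L_\sigma(\sigma')=\sum_{\sigma'}\PP(\sigma'|\sigma)\,\phi\big(L_\sigma(\sigma')\big).
\]
If $\tau$ is of type (b), then some $\sigma'=\tau e$ has $\phi(L_\sigma(\sigma'))\ge\e^2/3$, and $\PP(\tau e|\sigma)\ge\kappa\,\PP(\tau|\sigma)$. Together with \eqref{eq:L} this gives
\[
k(\sigma)\ge\frac{\kappa\e^2}3\,\PP(\text{type (b)}\,|\,\sigma)\ge\frac{\kappa\e^2}4\,Q(\text{type (b)}\,|\,\sigma).
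\]
The product of $L_\sigma(\sigma')$ over the rounds of a run is $dQ/d\PP$ evaluated at the final path. So the sum of $k(\sigma)$ over the rounds has expectation $H(Q|\PP)$. It follows that $E[R]\le2H+4H/(\kappa\e^2)$.
\end{proof}

\subsection{Drawing the proposals in one environment}

Let $\w$ have law $\eta$, and fix $K\ge1$. We carry out $K$ runs in succession. The first starts at the origin, and each later run is translated so that it starts where the final path of the previous run ends. Within a run, $\sigma$ always denotes the current path of that run only.

At any stage, let $U$ be the set consisting of the origin and all sites visited so far by proposals and appended steps. Rejected proposals and earlier runs are included. In particular, $\sigma$ lies in $U$. Let $\mathcal G$ be the record of all proposals, acceptance decisions and appended steps so far.

Write $\sigma=(\sigma_0,\dots,\sigma_j)$, and let $\eta_\sigma$ be the law with density proportional to $\prod_{i<j}\w_{\sigma_i}(\sigma_{i+1}-\sigma_i)$ with respect to $\eta$. This is the conditional law of the environment given that the walk has followed $\sigma$. It is a product measure, and its marginal at each site off $\sigma$ is $\mu$.

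To draw a proposal, define an environment $\tilde\w$ as follows. On $U$, sample it from $\eta_\sigma$, using fresh randomness. Off $U$, set $\tilde\w_y=\w_y$. Then run the walk in $\tilde\w$ from the endpoint of $\sigma$ until the stopping rule applies. Acceptance decisions and appended steps also use fresh randomness.

\begin{lem}\label{le:fresh}
Given $\mathcal G$, the next proposal has law $\PP(\cdot|\sigma)$. Consequently the $K$ runs are, up to translation, independent copies of the run in Lemma \ref{le:run}.
\end{lem}

\begin{proof}
Fix a possible value $g$ of the record; it determines $U$. The conditional probability of $\{\mathcal G=g\}$ given $\w$ involves $\w_y$ only at sites $y$ from which a recorded proposal took a step. All these sites belong to $U$. Hence, given $\mathcal G$, the vectors $\{\w_y\}_{y\notin U}$ are i.i.d.\ with law $\mu$. Since $\sigma$ lies in $U$, the conditional law of $\tilde\w$ is $\eta_\sigma$. Averaging the quenched law over $\eta_\sigma$ gives $\PP(\cdot|\sigma)$.
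\end{proof}

The next lemma bounds the cost, in the true environment $\w$, of reaching the explored set. Put
\[
A=\max_{y\in U}a_\lambda(y).
\]
Initially $A=0$.

\begin{lem}\label{le:cost}
An appended step increases $A$ by at most $\lambda+\log(1/\kappa)$. A proposal with $l$ steps increases $A$ by at most $\lambda l+S$, where $S\ge0$ and
\[
E[S\,|\,\mathcal G]\le C\log(2+n/H).
\]
Here $\mathcal G$ is the record just before the proposal.
\end{lem}

\begin{proof}
The strong Markov property and ellipticity give
\begin{equation}\label{eq:lip}
|a_\lambda(y)-a_\lambda(y')|\le\big(\lambda+\log(1/\kappa)\big)|y-y'|,
\end{equation}
which proves the first claim.

Let the proposal visit $Z_0,\dots,Z_l$, where $Z_0=x\in U$ and $l\le m$. Let $U$ and $A$ have their values before the proposal, and put $p_t(y)=P^x_{\tilde\w}(X_t=y)$. Take $y\notin U$ and $1\le t\le m$, and decompose according to the last visit to $U$ before time $t$. After the step out of $U$, the walk uses only sites where $\tilde\w=\w$. Therefore
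\begin{align*}
p_t(y)&\le\sum_{s<t}\ \sum_{u\in U}\ \sum_{e\in\mathcal E}p_s(u)\,\tilde\w_u(e)\,P^{u+e}_\w(X_{t-s-1}=y)\\
&\le m\max_{u\in U,\,e\in\mathcal E}P_\w^{u+e}(T_y\le t-1).
\end{align*}
Choose $u$ and $e$ that attain the maximum. The walk in $\w$ can reach $y$ by going to $u$, taking the step $e$, and then hitting $y$ within $t-1$ steps. This gives
\[
e^{-a_\lambda(y)}\ge e^{-A}\cdot\kappa e^{-\lambda}\cdot e^{-\lambda(t-1)}\,\frac{p_t(y)}m .
\]
Apply this to each $y=Z_t$ outside $U$. We find that $A$ increases by at most $\lambda l+S$, where
\[
S=\log(m/\kappa)+\log W,\qquad W=\max_{0\le t\le l}\frac1{p_t(Z_t)}\ge1.
\]
Given $\mathcal G$ and $\tilde\w$, the proposal is an initial segment of a walk of $m$ steps with law $P^x_{\tilde\w}$. Hence
\[
E[W\,|\,\mathcal G,\tilde\w]\le\sum_{t=0}^m\#\{y:p_t(y)>0\}\le(2m+1)^{d+1}.
\]
Jensen's inequality and the bound $2m+1\le(2+n/H)^2$ finish the proof.
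\end{proof}

\subsection{Proof of Theorem \ref{th:finite}}

Let $Y_K$ be the endpoint of the last run. It belongs to $U$, so $a_\lambda(Y_K)$ is at most the final value of $A$. Whether a further proposal is drawn is determined by the record so far. We may therefore sum the bounds of Lemma \ref{le:cost} over all proposals and appended steps. With Lemmas \ref{le:run} and \ref{le:fresh}, this yields
\begin{align*}
\frac1KE[a_\lambda(Y_K)]&\le\lambda E[N]+C\log(2+n/H)\,E[J+R]\\
&\le(1+\delta)\lambda n+C\delta^{-2}H\log(2+n/H).
\end{align*}
Let $y=E_Q[X_n]$, and let $y_K$ be a lattice point nearest to $Ky$. Since $Y_K$ is a sum of $K$ independent bounded vectors with mean $y$, we have $E|Y_K-y_K|=o(K)$. By \eqref{eq:gamma} and \eqref{eq:lip},
\[
\gamma_\lambda(y_K)\le E[a_\lambda(y_K)]\le E[a_\lambda(Y_K)]+o(K).
\]
Divide by $Kn$ and let $K\to\infty$. Since $\gamma_\lambda$ is continuous and homogeneous, we obtain \eqref{eq:finite}. \qed

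\section{Proof of the comparison theorem}\label{sec:compare}

\subsection{Lyapunov exponents}

We prove part (1) of Theorem \ref{th:main}. The inequality $\bar\gamma_\lambda\le\gamma_\lambda$ follows from Jensen's inequality and \eqref{eq:gamma}.

For the other inequality, put $\ell=\log(2+1/\lambda)$. We have $\Psi(s)\le\ell s$ for $s\ge\lambda$, and $\Psi(s)\le\Psi(\lambda)=\ell\lambda$ for $s\le\lambda$. Let $x\ne0$ and suppose that $\PP(X_n=x)>0$. Apply Theorem \ref{th:finite} with $\delta=1$ and $Q=\PP(\cdot\,|\,X_n=x)$. With $H=1-\log\PP(X_n=x)$, it gives
\[
\gamma_\lambda(x)\le2\lambda n+Cn\Psi(H/n)\le C\ell\,(\lambda n+H).
\]
Hence
\[
e^{-\lambda n}\,\PP(X_n=x)=e^{1-(\lambda n+H)}\le e^{1-\lambda n/2}\,e^{-c\gamma_\lambda(x)/\ell}.
\]
Summing over $n$, we get
\[
\EE\big[e^{-\lambda T_x}\big]\le\frac{e}{1-e^{-\lambda/2}}\;e^{-c\gamma_\lambda(x)/\ell}.
\]
Replace $x$ by $kx$ and let $k\to\infty$ to conclude that $\bar\gamma_\lambda(x)\ge c\gamma_\lambda(x)/\ell$. \qed

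\subsection{Rate functions}

We prove part (2) of Theorem \ref{th:main}. Fix $\xi\in\mathcal D$ and $\rho>0$, and let $Q_n$ be $\PP$ conditioned on $\{|X_n/n-\xi|<\rho\}$. The mean of $X_n/n$ under $Q_n$ is within $\rho$ of $\xi$. By the averaged large deviation lower bound, $\limsup_n H(Q_n|\PP)/n\le\II(\xi)$. In \eqref{eq:finite}, let $n\to\infty$ and then $\rho\to0$. This gives
\[
\gamma_\lambda(\xi)\le(1+\delta)\lambda+C\delta^{-2}\Psi(\II(\xi)),\qquad\lambda\ge0.
\]
Divide by $1+\delta$, subtract $\lambda$, and use \eqref{eq:zerner}. \qed

\begin{proof}[Proof of Corollary \ref{co:order}]
Let $f(t)=\II(tu)$ and $g(t)=I(tu)$. The function $f$ is convex, vanishes at $0$, and is positive elsewhere. So it is continuous and strictly increasing on $[0,1)$. Theorem \ref{th:main} gives
\[
f(t/2)\le g(t/2)\le C\Psi(f(t)).
\]
Since $\log\Psi(s)/\log s\to1$ as $s\to0$, the first claim follows.

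For the second we argue as in Borel's growth lemma. For large $k$, define $t_k$ by $f(t_k)=2^{-k}$, and let $F$ be the union of the intervals $(t_k/(1+k^{-2}),\,t_k]$. Then $\int_Fdt/t\le\sum_k k^{-2}$. If $t\in(t_{k+1},t_k]\setminus F$, then Theorem \ref{th:main} with $\delta=k^{-2}$ gives
\[
g(t)\le Ck^4\Psi(2^{-k})\le Cf(t)\log^5(1/f(t)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:clt}]
The walk is nestling, since otherwise its local drift in some direction would be bounded below and it would move linearly. For $s\in\{-1,1\}^d$ let
\[
B_s=\{\xi:\ s_i\xi_i\ge n^{-1/2}\text{ for all }i\}.
\]
By hypothesis, $\PP(X_n/n\in B_s)$ is bounded away from zero for large $n$. So \eqref{eq:convex} gives points $\xi^s\in B_s$ with $I(\xi^s/2)\le C_\mu(\log n)/n$.

For any $v\in\R^d$, choosing $s$ to match the signs of $v$ gives $v\cdot\xi^s\ge n^{-1/2}|v|$. Hence the convex hull of the points $\xi^s$ contains the cube $[-n^{-1/2},n^{-1/2}]^d$. By convexity, $I(\xi)\le C_\mu(\log n)/n$ whenever $|\xi|\le1/(2\sqrt n)$. Now take $n=\lfloor1/(4|\xi|^2)\rfloor$.
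\end{proof}

\subsection{Sharpness of the logarithm}

The estimates below are standard for Sinai's walk; we include them for completeness.

\begin{prop}\label{pr:sinai}
Let $d=1$, and let $\w_x(1)$ equal $1/3$ or $2/3$ with equal probabilities. Then $\gamma_\lambda(1)\ge c\log(1/\lambda)\,\bar\gamma_\lambda(1)$ for all small $\lambda>0$.
\end{prop}

\begin{proof}
Define $V(0)=0$ and $V(x)-V(x-1)=\log(\w_x(-1)/\w_x(1))$. Then $V$ is a simple random walk with steps $\pm\log2$, and the RWRE is the walk with conductance $e^{-V(x)}$ on the edge $\{x,x+1\}$. Put $b=\log(1/\lambda)$.

Let $M=\lceil b^2\rceil$. With probability at least $c$ we have $V(M-1)\ge3b$. On this event, an excursion from $0$ reaches $M$ with probability at most $e^{-3b}$. Summing over the time of the last visit to $0$ before $T_M$ gives
\[
E_\w[e^{-\lambda T_M}]\le\frac{e^{-3b}}{1-e^{-\lambda}}\le e^{-b}.
\]
In one dimension the costs of successive crossings add, so $\gamma_\lambda(1)=E_\eta[a_\lambda(M)]/M\ge c/b$.

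Now let $M=\lceil b^3\rceil$. The event that $|V|\le b/10$ on $[-M,kM]$ has probability at least $e^{-CkM/b^2}$. On this event, for $0\le j<k$, the walk started at $jM$ leaves $((j-1)M,(j+1)M)$ on the right with probability at least $\frac12e^{-b/5}$. Its expected exit time is at most $CM^2e^{b/5}$. Thus
\[
E_\w^{jM}\big[e^{-\lambda T_{(j+1)M}}\big]\ge\tfrac12e^{-b/5}-C\lambda M^2e^{b/5}\ge e^{-b}.
\]
It follows that $\bar\gamma_\lambda(1)\le C/b^2+b/M\le C/b^2$.
\end{proof}

\section{Proof of the variational formula}\label{sec:var}

Fix $\xi$ as in Theorem \ref{th:var}.

\subsection{Upper bound}

Let $\alpha\in\mathcal M(\xi)$, with associated $t$ and $z$. For $k,K\ge1$ put
\[
F_K(\w)=\prod_{j=0}^{K-1}P_\w^{jkz}\big(X_{kt}=(j+1)kz\big)\le P_\w(X_{Kkt}=Kkz).
\]
For some integer $M$ that does not depend on $K$, this function depends only on the environment in the slab $\{-M\,z\cdot z\le x\cdot z<(Kk+M)\,z\cdot z\}$. The entropy inequality gives
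\[
\log E_\eta[F_K]\ge K\,E_\alpha\big[\log P_\w(X_{kt}=kz)\big]-(Kk+2M)\,|z|\,h(\alpha|\eta).
\]
Divide by $Kkt$, let $K\to\infty$, and apply the averaged large deviation upper bound to the set $\{\xi\}$. Then let $k\to\infty$. The result is $\II(\xi)\le I_\alpha(\xi)+|\xi|h(\alpha|\eta)$.

\subsection{Lower bound}

We first show that the averaged rate is achieved by paths confined to a single cell. Averaged probabilities do not multiply when paths overlap. In dimension $d\ge2$, small random translations make the overlaps negligible.

\begin{lem}\label{le:bridge}
For every $\e>0$ there is an even $t$ with $z=t\xi\in2\Z^d$ such that the event
\[
\mathcal B=\{X_t=z,\ \text{and}\ 0\le X_i\cdot z<z\cdot z\ \text{for all }i<t\}
\]
satisfies $\PP(\mathcal B)\ge e^{-t(\II(\xi)+\e)}$.
\end{lem}

\begin{proof}
Let $\rho>0$, and let $n$ be even with $x=n\xi\in2\Z^d$. Put $r=2\lceil\rho n\rceil$ and $n'=n-3r$. The function $\II$ is continuous at the interior point $\xi$. So if $\rho$ is small and then $n$ is large, the large deviation lower bound gives a site $y$ with $|y-x|\le r$ and
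\[
q:=\PP(X_{n'}=y)\ge e^{-n(\II(\xi)+\e/2)}.
\]

Fix an integer $M>d/|\xi|^2$. For $K\ge1$ let $t=(K+2M)n$ and $z=(K+2M)x$. Let $\sigma^1,\dots,\sigma^K$ have law $\PP(\cdot\,|\,X_{n'}=y)$, and let $\zeta_1,\dots,\zeta_K$ be uniform on $\{\zeta\in2\Z^d:|\zeta|\le r\}$, all of them independent. We build a path $\Pi$ of length $t$ in three stages.
\begin{itemize}
\item Go from $0$ to $Mx$ in $Mn$ steps. Use a fixed shortest path, padded by moving back and forth along its first edge.
\item For $j=1,\dots,K$, start at $x_j=(M+j-1)x$ and go to $x_j+\zeta_j$ in $r$ steps. Then follow the translate of $\sigma^j$, and then go to $x_j+x$ in $2r$ steps. The two connecting pieces are fixed functions of $\zeta_j$.
\item Go from $(M+K)x$ to $z$ by a translate of the first stage.
\end{itemize}
Block $j$ stays within distance $n$ of $x_j$, and $M\,x\cdot x>n|x|$. Hence $\Pi\in\mathcal B$.

Let $O$ be the total number of steps of the translated paths $\sigma^j$ that start from a site visited by an earlier translated path $\sigma^i$. Blocks $i$ and $j$ can meet only if $|i-j|\le2/|\xi|$. Since $d\ge2$, the vector $\zeta_j$ takes any given value with probability at most $C/(\rho n)^2$. Each such pair of blocks therefore contributes at most $C/\rho^2$ to $E[O]$. So $E[O]\le C_1K$, where $C_1$ depends on $\rho$ and $\xi$ but not on $n$ or $K$. Fix values of $\zeta_1,\dots,\zeta_K$ for which the conditional expectation of $O$ is at most $C_1K$.

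In the quenched probability of $\Pi$, bound below by $\kappa$ each step counted by $O$ and each step that does not belong to a path $\sigma^j$. The remaining factors from different blocks depend on disjoint sets of sites. Those from block $j$ have a product with expectation at least $\PP(\sigma^j)$. Thus
\[
\PP(\Pi)\ge\kappa^{2Mn+3rK+O}\prod_{j=1}^K\PP(\sigma^j).
\]
Different choices of $(\sigma^1,\dots,\sigma^K)$ give different paths $\Pi$. Summing over them and using Jensen's inequality,
\[
\PP(\mathcal B)\ge q^K\,\kappa^{2Mn+3rK+C_1K}.
\]
The lemma follows by taking $\rho$ small, then $n$ large, and then $K$ large.
\end{proof}

Let $t$, $z$ and $\mathcal B$ be given by Lemma \ref{le:bridge}, and put $f(\w)=P_\w(\mathcal B)$. Then $\kappa^t\le f\le1$, and $f$ depends only on the environment in the cell $B_{z,t}$. Define $\alpha$ as follows. The cells $B_{z,t}+kz$ are independent, and each has density $f/\PP(\mathcal B)$, suitably translated, with respect to $\eta$. Off the tube the environment is i.i.d.\ with law $\mu$, independently of the cells. Then $\alpha\in\mathcal M(\xi)$, and
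\[
|z|\,h(\alpha|\eta)=E_\alpha[\log f]-\log\PP(\mathcal B),\qquad t\,I_\alpha(\xi)\le-E_\alpha[\log f].
\]
Adding these and dividing by $t$ gives $I_\alpha(\xi)+|\xi|h(\alpha|\eta)\le\II(\xi)+\e$. This proves Theorem \ref{th:var}. \qed

\appendix

\section{A non-convex averaged rate function on a strip}\label{sec:strip}

We prove Theorem \ref{th:strip}. The idea is that one kind of level lowers the cost of moving right and another lowers the cost of moving left, while no arrangement of levels lowers the cost of staying in place.

Identify the two sites of level $k$ of the strip with the integers $2k$ and $2k+1$. In this appendix $X_n$ is the level of the walk, and the walk starts from the site $0$. Let $\{b_k\}_{k\in\Z}$ be independent and uniform on $\{2,4\}$. Define
\begin{gather*}
g(0)=1,\qquad g(2k+1)=b_k\,g(2k),\qquad g(2k+2)=2\,g(2k+1),\\
\beta(2k)=\frac1{16(b_k-3/2)},\qquad\beta(2k+1)=\frac{b_k}{16}.
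\end{gather*}
Then $1/40\le\beta\le1/4$. Let $\hat P$ be the kernel with $\hat P(u,u\pm1)=\beta(u)$ and $\hat P(u,u)=1-2\beta(u)$. A direct computation gives $\hat Pg=\frac{17}{16}g$. Hence
\[
P(u,v)=\frac{16}{17}\,\hat P(u,v)\,\frac{g(v)}{g(u)}
\]
is a transition kernel, and its rows at level $k$ depend only on $b_k$.

Let $P_\e$ make a $P$-step with probability $1-\e$, and otherwise jump to a uniformly chosen site among the four in the two adjacent levels. The levels of this environment are i.i.d. Every transition to a site of an adjacent level has probability at least $\e/4$, which implies the ellipticity assumption of \cite{P}. Let $\II$ be the averaged rate function of $X_n/n$.

We have $P(1/g)=\frac{16}{17}(1/g)$, and values of $g$ in adjacent levels differ by a factor of at most $32$. Therefore
\[
P_\e(1/g)\le\Big(\frac{16}{17}+32\e\Big)\frac1g .
\]
Since $g\le8^{|k|+1}$ on level $k$, it follows that $\PP(|X_n|\le\rho n)\le8^{\rho n+1}(\frac{16}{17}+32\e)^n$ for every $\rho>0$. Thus
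\begin{equation}\label{eq:zero}
\II(0)\ge-\log\Big(\frac{16}{17}+32\e\Big).
\end{equation}

The kernel $\hat P$ is the walk on $\Z$ with unit edge conductances and vertex masses $1/\beta\in[4,40]$, and it has holding probability at least $1/2$. The Gaussian lower bound of Delmotte \cite{D} gives
\[
\hat P^n(0,v)\ge c\,n^{-1/2}e^{-Cv^2/n},\qquad|v|\le n,
\]
with absolute constants. Also,
\[
P_\e^n(0,v)\ge(1-\e)^n\Big(\frac{16}{17}\Big)^ng(v)\,\hat P^n(0,v).
\]
For $k\ge0$, the means of $g(2k)$ and $g(-2k)$ are $6^k$ and $(3/16)^k$, and $6\cdot\frac3{16}=\frac98$. Take $v=\pm2\lfloor xn\rfloor$ with $0<x\le1/2$, average over the environment, and apply the large deviation upper bound. We obtain
\begin{equation}\label{eq:pm}
\II(x)+\II(-x)\le2\log\frac{17}{16(1-\e)}-x\log\frac98+Cx^2,
\end{equation}
where $C$ does not depend on $\e$. Choose $x>0$ with $Cx^2<x\log\frac98$, and then choose $\e$ small. Comparing \eqref{eq:zero} with \eqref{eq:pm} gives $\II(x)+\II(-x)<2\,\II(0)$. \qed

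\end{document}
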